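# A short proof that sorting by transpositions is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulteau, Fertin and Rusu proved that computing the transposition distance of a permutation is NP-hard. We give a short, self-contained proof. A 3-CNF formula is encoded as an acyclic network of two-way switches, which must all be flipped, one at a time, while certain routes stay disjoint. Each admissible state of the network is a tree, and flipping a switch changes the tour around that tree by one transposition. Like the original proof, ours shows that it is hard to decide whether a 3-permutation attains the breakpoint lower bound.

## 1. Introduction

Consider arrangements $\pi=\pi_0\pi_1\dots\pi_n$ of $\{0,\dots,n\}$ with $\pi_0=0$ and $\pi_n=n$. For $0<i<j<k\le n$, a *transposition* exchanges the adjacent blocks $\pi_i\dots\pi_{j-1}$ and $\pi_j\dots\pi_{k-1}$. The *transposition distance* $d_t(\pi)$ is the least number of transpositions that turn $\pi$ into $0\,1\dots n$. The problem **Sorting by Transpositions**, introduced by Bafna and Pevzner [3], asks whether $d_t(\pi)$ is at most a given integer.

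Reading values modulo $n$, define the *successor map* $\bar\pi:\mathbb Z_n\to\mathbb Z_n$ by $\bar\pi(\pi_{h-1})=\pi_h$ for $1\le h\le n$. The correspondence $\pi\mapsto\bar\pi$ is a bijection from arrangements to $n$-cycles on $\mathbb Z_n$, and the sorted arrangement corresponds to $x\mapsto x+1$.

The number of *breakpoints* $d_b(\pi)$ is the number of $x$ with $\bar\pi(x)\ne x+1$. We call $\pi$ a *3-permutation* if all cycles of $x\mapsto\bar\pi(x)-1$ have length 3. (These are the cycles of the cycle graph of [3].) In that case $d_b(\pi)=n$.

**Theorem** (Bulteau, Fertin and Rusu [4]). *Sorting by Transpositions is NP-hard. Moreover, given a 3-permutation $\pi$, it is NP-hard to decide whether $d_t(\pi)=d_b(\pi)/3$.*

**Previous work.** To my knowledge, the proof in [4] is the only one in the literature. Recent work such as [9] cites it for this theorem, and the hardness proofs for variants in [1] reduce from it. That proof develops a rewriting system on words, with block decompositions and invariants that allow gadgets to be composed. It uses four Boolean gadgets, of 12, 12, 15 and 18 letters, each verified by listing all its reachable states. A separate construction, based on a table with 57 entries, then shows that the assembled word comes from a permutation.

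**What is new.** The statement above consists of the main theorem of [4] and its corollary. The contribution here is a simpler proof, in two steps.

1. We reduce 3-SAT to a problem about switches in an acyclic network (Section 2). Correctness is checked by following paths, with no enumeration of gadget states.
2. One formula turns any such network into a permutation (Section 3). Its correctness rests on the fact that the tour around a tree is a single cycle.

The only external result used is the NP-hardness of 3-SAT with three distinct variables in each clause [7].

**Credit for ideas.** From [4] we keep the starting point: when the breakpoint bound is tight, sorting a 3-permutation amounts to ordering its 3-cycles. Lemma 2 is standard in the algebraic approach of Meidanis, Dias and Mira; see [9]. Lemma 4 is a form of the classical link between trees and long cycles [5]. The two tracks for each variable follow the disjoint-paths reduction of Even, Itai and Shamir [6]. Replacing old arcs by new ones, one vertex at a time, is the setting of network updates, where related problems are known to be NP-hard [2, 8]. Everything we need from these ideas is proved below.

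## 2. From formulas to switch networks

A *network* is a finite acyclic digraph, with parallel arcs allowed, that has two kinds of vertices. A *sink* has no outgoing arc. A *switch* has two outgoing arcs, one *old* and one *new*. Some switches are designated as *starts*, and there are exactly as many starts as sinks.

A *state* is a set $S$ of switches, which we call *flipped*. The *live* arc of a switch is its new arc if the switch is flipped, and its old arc otherwise. The *route* of a start follows live arcs until it reaches a sink. A state is *safe* if the routes end at distinct sinks. Routes that meet continue together, so the routes of a safe state are vertex-disjoint.

A *schedule* flips all the switches, one at a time and once each, so that every state is safe, including the first and the last.

*During a schedule, each route always ends at the same sink.* Indeed, the routes are disjoint, so a flip alters at most one of them, and the other routes still occupy all the other sinks.

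**Proposition 1.** *From a 3-CNF formula $\varphi$ with three distinct variables in each clause, one can construct in polynomial time a network in which the empty and full states are safe, and which has a schedule if and only if $\varphi$ is satisfiable.*

**Construction.** Let $\varphi$ have variables $x_1,\dots,x_p$ and clauses $C_1,\dots,C_m$. Create:

- for each variable $x_i$, a start $a_i$, a switch $b_i$ and a sink $X_i$;
- for each clause $C_j$, a start $c_j$, switches $d_j,e_j$ and a sink $Y_j$;
- for each pair $(i,j)$ such that $x_i$ or $\neg x_i$ occurs in $C_j$, switches $u_{ij}$ and $w_{ij}$.

Define three kinds of lists.

- The *track* of a literal $\ell\in\{x_i,\neg x_i\}$ lists the $u_{ij}$ with $\ell\in C_j$ by increasing $j$, followed by $X_i$.
- *Row $i$* lists the $w_{ij}$ by increasing $j$, followed by $X_i$.
- *Column $j$* lists the $w_{ij}$ by increasing $i$, followed by $Y_j$.

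The arcs are as follows, where $i_1,i_2,i_3$ are the indices of the variables of $C_j$.

| switch | old arc goes to | new arc goes to |
|---|---|---|
| $a_i$ | $b_i$ | first vertex of row $i$ |
| $b_i$ | first vertex of the track of $x_i$ | first vertex of the track of $\neg x_i$ |
| $c_j$ | first vertex of column $j$ | $d_j$ |
| $d_j$ | $u_{i_1j}$ | $e_j$ |
| $e_j$ | $u_{i_2j}$ | $u_{i_3j}$ |
| $u_{ij}$ | next vertex of its track | $Y_j$ |
| $w_{ij}$ | next vertex of column $j$ | next vertex of row $i$ |

The intention is that each variable occupies the track of its false literal, while $d_j$ and $e_j$ select a literal of $C_j$. The crossing $w_{ij}$ forces clause $j$ to use its selection before variable $i$ leaves the tracks.

**Proof of Proposition 1.** Arcs between switches with different letters go forward in the alphabet. Arcs between two $u$'s or two $w$'s increase $i+j$. So the network is acyclic.

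In the empty state, the route of $a_i$ follows the track of $x_i$, and the route of $c_j$ follows column $j$. In the full state, the route of $a_i$ follows row $i$, and the route of $c_j$ is $c_j,d_j,e_j,u_{i_3j},Y_j$. In both states $a_i$ leads to $X_i$ and $c_j$ leads to $Y_j$, so both are safe.

*Suppose that $\varphi$ is satisfiable.* Fix a satisfying assignment. Flip the switches in the following phases, in any order within each phase. After every flip, each $a_i$ still leads to $X_i$ and each $c_j$ to $Y_j$, for the reason given.

1. Flip each $b_i$ with $x_i$ true. No $u$ is flipped yet, so both tracks lead to $X_i$. Afterwards every $a_i$ uses the track of its false literal.
2. Flip the $u$'s on the tracks of true literals. For each $j$, also flip whichever of $d_j,e_j$ are needed to make $d_j$ lead to one of these $u$'s. None of these switches is on a route.
3. Flip each $c_j$. Its route now passes through $d_j$ and a flipped $u_{ij}$ to $Y_j$.
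4. Flip all the $w$'s. None is on a route.
5. Flip each $a_i$. Its route now follows row $i$ to $X_i$.
6. Flip the remaining $b$'s and $u$'s. None is on a route.
7. Flip the remaining $d$'s and $e$'s. All three $u_{ij}$ of clause $j$ now point to $Y_j$.

This is a schedule.

*Conversely, suppose that there is a schedule.* Throughout it, $a_i$ leads to $X_i$ and $c_j$ leads to $Y_j$. We claim:

$$\text{if } x_i \text{ or } \neg x_i \text{ occurs in } C_j,\text{ then } c_j \text{ is flipped before } a_i. \tag{1}$$

Neither index decreases along an arc between $w$'s. A route that leaves row $i$ goes to a later row or to a clause sink, so it cannot end at $X_i$. Likewise, a route that leaves column $j$ cannot end at $Y_j$. Hence, if $a_i$ were flipped while $c_j$ was not, their routes would contain all of row $i$ and all of column $j$, respectively. They would meet at $w_{ij}$, which is impossible. This proves (1).

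Just before $a_i$ is flipped, its route passes through $b_i$ onto the track of $x_i$ or of $\neg x_i$. Declare that literal false. Doing this for every $i$ defines an assignment. At that moment no switch on the false literal's track is flipped, since the first flipped one would send the route to a clause sink.

Now consider a clause $C_j$. Just after $c_j$ is flipped, its route passes through $d_j$, and possibly $e_j$, to some $u_{ij}$. This $u_{ij}$ is already flipped, because the only sinks reachable through its old arc are $X_i$ and sinks $Y_{j'}$ with $j'>j$. By (1), $u_{ij}$ is therefore flipped before $a_i$. So it is not on the track of the false literal, and $C_j$ contains a true literal. ∎

## 3. From switch networks to permutations

Permutations are composed from right to left. We call a 2-cycle a *swap*, to distinguish it from a transposition of blocks.

**Lemma 2.** *Two arrangements differ by one transposition if and only if their successor maps differ at exactly three points.*

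**Proof.** Fix $\pi$. Any three points of $\mathbb Z_n$ can be written as $\pi_{i-1},\pi_{j-1},\pi_{k-1}$ with $0<i<j<k\le n$. Their successors are $\pi_i,\pi_j,\pi_k$. Exactly two bijections differ from $\bar\pi$ at precisely these points.

The first sends them to $\pi_j,\pi_k,\pi_i$, respectively. It is the successor map after the transposition with indices $i,j,k$. The second sends them to $\pi_k,\pi_i,\pi_j$. It has the cycle $(\pi_i\ \dots\ \pi_{j-1})$, which omits $0$, so it is not the successor map of an arrangement. ∎

**Proposition 3.** *Given a network with $N$ switches whose empty and full states are safe, one can construct in polynomial time a 3-permutation $\pi$ with $n=3N$ such that $d_t(\pi)\ge N$, with equality if and only if the network has a schedule.*

**Construction.** Let $V$ be the set of switches. Merge all the starts into one vertex, and call the resulting vertices *nodes*. There are as many starts as sinks, so there are $N+1$ nodes.

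For each switch $v$, create a triple of points $T_v=\{v^*,v^0,v^1\}$. Place $v^*$ at the node of $v$, place $v^0$ at the head of its old arc, and place $v^1$ at the head of its new arc. Every node receives a point. For sinks, this holds because the empty state is safe.

Let $\rho$ be any permutation of the $3N$ points that has one cycle for each node, consisting of the points placed there. For a state $S$, put

$$\sigma_S=\rho\;\prod_{v\notin S}(v^*\ v^0)\;\prod_{v\in S}(v^*\ v^1). \tag{2}$$

**Lemma 4.** *The permutation $\sigma_S$ is a single cycle on all $3N$ points if and only if $S$ is safe.*

**Proof.** Let $G_S$ be the undirected multigraph on the nodes formed by the $N$ live arcs. Before the starts are merged, the live arcs form a forest with one tree for each sink. Hence $G_S$ is connected exactly when each of these trees contains a start, that is, exactly when $S$ is safe.

The swaps in (2) correspond to the edges of $G_S$: each exchanges two points placed at the ends of its edge. If $G_S$ is disconnected, the points of any one component are invariant under $\sigma_S$, so $\sigma_S$ is not a single cycle.

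If $G_S$ is connected, it is a tree, since it has $N+1$ nodes and $N$ edges. Start from $\rho$ and the edgeless graph. Multiply by the swaps one at a time, adding the corresponding edges. Each edge joins two different components, and multiplying by a swap of points in two different cycles merges those cycles. By induction, the cycles of the product are always the point sets of the components. At the end there is one cycle. ∎

**Proof of Proposition 3.** The swaps in (2) are disjoint, which gives two facts.

- **(A)** On $T_v$, the map $\sigma_S$ agrees with $\sigma_V$ if $v\in S$, and with $\sigma_\varnothing$ otherwise.
- **(B)** The permutation $\sigma_V^{-1}\sigma_\varnothing=\prod_v (v^*\ v^1)(v^*\ v^0)$ acts as a 3-cycle on each $T_v$. In particular, $\sigma_\varnothing$ and $\sigma_V$ differ at every point.

By Lemma 4, both $\sigma_\varnothing$ and $\sigma_V$ are $n$-cycles. Label the points by $\mathbb Z_n$ so that $\sigma_V(x)=x+1$, and let $\pi$ be the arrangement with $\bar\pi=\sigma_\varnothing$. This takes polynomial time, and $\pi$ is a 3-permutation by (B). Sorting $\pi$ must change all $3N$ successors, and a transposition changes three. So $d_t(\pi)\ge N$.

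*Suppose that there is a schedule,* with states $\varnothing=S_0,S_1,\dots,S_N=V$. By Lemma 4, each $\sigma_{S_h}$ is the successor map of an arrangement. By (A) and (B), consecutive maps differ at exactly three points. By Lemma 2, this sorts $\pi$ with $N$ transpositions.

*Conversely, suppose that $N$ transpositions sort $\pi$.* They make $3N$ changes of successor in total. So the successor of each point $x$ changes exactly once, directly from $\sigma_\varnothing(x)$ to $\sigma_V(x)$.

Let $D$ be the set of three points whose successors change in some step. The successor maps before and after that step are bijections that agree outside $D$, so $\sigma_\varnothing(D)=\sigma_V(D)$. Thus $D$ is invariant under $\sigma_V^{-1}\sigma_\varnothing$, and by (B) it is a triple $T_v$.

The steps therefore list the switches in some order $v_1,\dots,v_N$. By (A), the successor map after $h$ steps is $\sigma_{\{v_1,\dots,v_h\}}$. It is an $n$-cycle, so $\{v_1,\dots,v_h\}$ is safe by Lemma 4. This order is a schedule. ∎

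**Proof of the Theorem.** Given $\varphi$, apply Proposition 1 and then Proposition 3. The network has $N=2p+9m$ switches. In polynomial time we obtain a 3-permutation $\pi$ with $d_b(\pi)=3N$ such that

$$\varphi\text{ is satisfiable}\iff d_t(\pi)\le N\iff d_t(\pi)=d_b(\pi)/3. \qquad ∎$$

## 4. An example

This example illustrates Section 3 and is not needed for the proof. Take a single crossing, with starts $a,c$, one further switch $w$, and sinks $X,Y$. The old arcs are $a\to X$ and $c\to w\to Y$. The new arcs are $a\to w\to X$ and $c\to Y$. The only schedule is $c,w,a$.

Choose $\rho=(a^*\,c^*)(w^*\,a^1\,c^0)(a^0\,w^1)(c^1\,w^0)$. Then

$$\sigma_V=(a^*\ c^0\ w^*\ a^0\ w^1\ a^1\ c^*\ w^0\ c^1).$$

Labelling these points $0,\dots,8$ gives $\pi=0\,4\,3\,6\,2\,8\,7\,5\,1\,9$, with $T_c=\{1,6,8\}$, $T_w=\{2,4,7\}$ and $T_a=\{0,3,5\}$. Cutting after the points of $T_c$, then $T_w$, then $T_a$ sorts $\pi$:

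$$0\,4\,3\,6\,[2\,8][7\,5\,1]\,9\ \to\ 0\,4\,[3\,6\,7][5\,1\,2]\,8\,9\ \to\ 0\,[4\,5][1\,2\,3]\,6\,7\,8\,9\ \to\ 0\,1\,2\,3\,4\,5\,6\,7\,8\,9 .$$

## References

1. A. O. Alexandrino, A. R. Oliveira, U. Dias and Z. Dias. On the complexity of some variations of sorting by transpositions. *J. Universal Computer Science* 26(9), 2020. arXiv:2202.08357.
2. S. Akhoondian Amiri, S. Dudycz, S. Schmid and S. Wiederrecht. Congestion-free rerouting of flows on DAGs. *ICALP* 2018. arXiv:1611.09296.
3. V. Bafna and P. A. Pevzner. Sorting by transpositions. *SIAM J. Discrete Math.* 11(2):224–240, 1998.
4. L. Bulteau, G. Fertin and I. Rusu. Sorting by transpositions is difficult. *SIAM J. Discrete Math.* 26(3):1148–1180, 2012. arXiv:1011.1157.
5. J. Dénes. The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs. *Publ. Math. Inst. Hungar. Acad. Sci.* 4, 1959.
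6. S. Even, A. Itai and A. Shamir. On the complexity of timetable and multicommodity flow problems. *SIAM J. Comput.* 5(4):691–703, 1976.
7. M. R. Garey and D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
8. A. Ludwig, S. Dudycz, M. Rost and S. Schmid. Transiently secure network updates. *ACM SIGMETRICS* 2016.
9. L. A. G. Silva, L. A. B. Kowada, N. R. Rocco and M. E. M. T. Walter. Twisted bracelets for sorting by transpositions: the transposition diameter of $S_{16}$. arXiv:2609.17493, 2026.
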